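\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\dd}{\mathrm d}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Ti}{\operatorname{Ti}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Squares of generalized central trinomial coefficients]{Congruences modulo $p^3$ concerning squares of generalized central trinomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

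\begin{abstract}
For $b,c\in\Z$, let $T_k(b,c)$ be the coefficient of $x^k$ in $(x^2+bx+c)^k$. Chen and Wang evaluated $\sum_{k=0}^{p-1}T_k(b,c)^2/m^k$ modulo $p^2$ when $b,c,m$ satisfy one of two algebraic relations. We evaluate this sum modulo $p^3$, for primes $p>3$, without assuming any relation. The formula involves a $p$-adic logarithm and three $p$-adic dilogarithms on an elliptic curve attached to $b,c,m$. We also prove the remaining case, modulo $p^3$, of a conjecture of Z.-W. Sun.
\end{abstract}

\subjclass[2020]{Primary 11A07, 11B65; Secondary 05A10, 11G07, 11G55}
\keywords{Generalized central trinomial coefficients, congruences, Coleman integrals, dilogarithms}

\maketitle

\section{Introduction}

Let $b,c\in\Z$ and $n\in\N=\{0,1,2,\ldots\}$. The middle coefficient of $(x^2+bx+c)^n$ is
\begin{equation}\label{def}
T_n(b,c)=\sum_{k=0}^{\lfloor n/2\rfloor}\binom n{2k}\binom{2k}kb^{n-2k}c^k,
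\end{equation}
and is called a generalized central trinomial coefficient. The pairs $(b,c)=(1,1)$, $(2,1)$ and $(3,2)$ give the central trinomial coefficients, the central binomial coefficients and the central Delannoy numbers. We always write $d=b^2-4c$. If $d\ne0$, then $T_n(b,c)/(\sqrt d)^n$ is the value of the $n$th Legendre polynomial at $b/\sqrt d$.

For an odd prime $p$ and an integer $m$ prime to $p$, put
\[
S_p(b,c,m)=\sum_{k=0}^{p-1}\frac{T_k(b,c)^2}{m^k},\qquad
F_p(x)=\sum_{k=0}^{p-1}\binom{2k}k^2\left(\frac x{16}\right)^k.
\]
Z.-W. Sun \cite[Lemma 4.4]{Sun2014} treated the case $m=d$. For $p>3$ he obtained
\begin{equation}\label{sunres}
S_p(b,c,d)\equiv\left(\frac{16c}d\right)^{(p-1)/2}+p\sum_{\substack{0\le k<p\\2k+1\ne p}}\frac{\binom{2k}k}{2k+1}\left(-\frac cd\right)^k\pmod{p^3}.
\end{equation}
For three sums with $m\neq d$ he made the following prediction \cite[Conjecture 5.4]{Sun2014}, in which $\leg\cdot p$ is the Legendre symbol.

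\begin{conjecture}\label{conj}
For every odd prime $p$,
\begin{equation}\label{conj1}
\sum_{k=0}^{p-1}\frac{T_k(2,2)^2}{4^k}\equiv\sum_{k=0}^{p-1}\frac{\binom{2k}k^2}{8^k}\pmod{p^{(5+\leg{-1}p)/2}}.
\end{equation}
For $p>3$, both $S_p(4,1,4)$ and $S_p(4,1,36)$ are congruent to $\leg{-1}p$ modulo $p^2$.
\end{conjecture}

Chen and Wang \cite{CW} evaluated $S_p(b,c,m)$ modulo $p^2$ in two further cases. For $m=-d$ they showed that it is congruent to $F_p(-4c/d)$. For $(m-d)^2=16mc$ they expressed it by Fermat quotients and sums $\sum_{0<k<p}\binom{2k}kx^k/k$. This gave Conjecture \ref{conj} modulo $p^2$, and left \eqref{conj1} open for $p\equiv1\pmod4$. Later papers deal with weighted sums for $m=\pm d$ \cite{CS}, with fourth powers \cite{OB}, and with sums linear in the trinomial coefficients \cite{WC}. We know of no earlier evaluation modulo $p^2$ for general $m$, and of no earlier proof of \eqref{conj1} modulo $p^3$.

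We shall remove the relation between $b,c,m$ and raise the modulus to $p^3$. This requires some notation. For $m\ne d$ put
\begin{equation}\label{lambda}
\lambda=\frac{16mc}{(m-d)^2}.
\end{equation}
Call a prime $p$ \emph{good} if $p\nmid6bcdm(m-d)$ and either $\lambda=1$ or $\lambda\not\equiv1\pmod p$. If $bcdm(m-d)\neq0$, all but finitely many primes are good. Let $p$ be good, and let $\CC$ be the smooth projective curve given by
\[
y^2=\Delta(t),\qquad\Delta(t)=1+\lambda\,\frac{(1-t)^2}{4t}.
\]
It has good reduction at $p$. Let $O$ be its point with $t=\infty$. In the coordinates $(t,y)$, set
\[
P=\left(\frac dm,\frac b{\sqrt d}\right),\qquad
P^*=\left(\frac{b-\sqrt d}{b+\sqrt d},\frac{m+d}{m-d}\right),\qquad Q=(1,1),
\]
and consider the differentials
\[
\omega=\frac{\dd t}{ty},\qquad\eta=\frac{1-y^2}{y^2}\,\omega .
\]
If $\lambda\ne1$, then $\CC$ is an elliptic curve with origin $O$, and $H=\Z_p\omega\oplus\Z_p\eta$ is identified with $H^1_{\rm dR}(\CC/\Z_p)$. In this case let $V=p\,\Fr^{-1}$, where $\Fr$ is the crystalline Frobenius on $H$. If $\lambda=1$, then $\CC$ is rational, and we put $H=\Z_p\omega$ and $V\omega=\leg{-1}p\omega$. For $\alpha\in H$ we have the $p$-adic integrals of Coleman \cite{Col82,CdS}
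\[
L_1^\alpha(X)=\int_O^X\alpha,\qquad L_2^\alpha(X)=\int_O^XL_1^\alpha\,\frac{\dd t}t .
\]
For $\lambda\ne1$, the function $L_1^\omega$ is the usual $p$-adic elliptic logarithm, and $L_2^\alpha$ is an elliptic analogue of the dilogarithm. Congruences are taken in the ring of integers of $\C_p$.

Our main result is as follows.

\begin{theorem}\label{th1}
Let $b,c,m\in\Z$ and let $p$ be a good prime. Put $\Lambda_k=L_k^\alpha$, where $\alpha=V\omega-p\leg dp\omega$. Then
\begin{align}\label{main}
\sum_{k=0}^{p-1}\frac{T_k(b,c)^2}{m^k}\equiv{}&F_p(\lambda)+\frac{b\sqrt d}{m-d}\big(\Lambda_1(P)-\Lambda_2(P)\big)+\frac{2c}{m-d}\,\Lambda_2(P^*)\notag\\
&+\left(\frac d{m-d}-\frac{2c(m+d)}{(m-d)^2}\right)\Lambda_2(Q)\pmod{p^3}.
\end{align}
Here $\Lambda_1(P)$ is divisible by $p$, and the three values of $\Lambda_2$ are divisible by $p^2$.
\end{theorem}

The primes $p>3$ that do not divide $m$ and are not good are treated in Remark \ref{bad}. There the sum is reduced to \eqref{sunres}, to \eqref{main} or to single sums.

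For the two families of Chen and Wang we have formulas without elliptic integrals. Let $H_k^{(2)}=\sum_{j=1}^k1/j^2$, and let $E_n$ and $B_n(x)$ be the Euler numbers and the Bernoulli polynomials. With $i=\sqrt{-1}$ and Coleman's $p$-adic polylogarithms $\Li_k$, put
\[
\Ti_k(x)=\frac{\Li_k(ix)-\Li_k(-ix)}{2i},\qquad\text{so that}\quad\Ti_1(x)=\frac1{2i}\log\frac{1+ix}{1-ix}.
\]
Here and below $\log$ is the $p$-adic logarithm with $\log p=0$.

\begin{theorem}\label{th2}
Let $b,c\in\Z$ and let $p$ be an odd prime not dividing $d$.

{\rm(i)} Modulo $p^3$ we have
\begin{align}\label{th2i}
\sum_{k=0}^{p-1}\frac{T_k(b,c)^2}{(-d)^k}\equiv{}&\sum_{k=0}^{p-1}\binom{2k}k^2\left(-\frac c{4d}\right)^k\notag\\
&-\frac{p^2}2\sum_{k=1}^{(p-1)/2}\binom{2k}k^2H_k^{(2)}\left(\frac c4\right)^k\left(\frac1{(-d)^k}-\leg dpb^{p-1-2k}\right).
\end{align}

{\rm(ii)} Let $m\in\Z$ satisfy $(m-d)^2=16mc$ and $p\nmid3m(m^2-d^2)$, and let $\xi^2=d/m$. Then modulo $p^3$ we have
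\begin{align}\label{th2ii}
&\sum_{k=0}^{p-1}\frac{T_k(b,c)^2}{m^k}\equiv\leg{-1}p-\left(\frac{4d}{m-d}+\frac{m-d}{2m}\right)p^2E_{p-3}\notag\\
&\quad+\left(\leg{-1}p-p\leg dp\right)\left(\frac{2(m+d)\xi}{m-d}\big(\Ti_1(\xi)-2\Ti_2(\xi)\big)+\frac{m-d}m\Ti_2\Big(\frac{1-\xi}{1+\xi}\Big)\right).
\end{align}
\end{theorem}

Theorem \ref{th2} gives all three sums of Conjecture \ref{conj} modulo $p^3$.

\begin{corollary}\label{cor1}
Conjecture \ref{conj} is true. More precisely, for every odd prime $p$,
\begin{equation}\label{c1}
\sum_{k=0}^{p-1}\frac{T_k(2,2)^2}{4^k}\equiv\sum_{k=0}^{p-1}\frac{\binom{2k}k^2}{8^k}-\frac{p^2}2\left(1-\leg{-1}p\right)\sum_{k=1}^{(p-1)/2}\frac{\binom{2k}k^2}{8^k}H_k^{(2)}\pmod{p^3},
\end{equation}
and for $p>3$,
\begin{align}
\sum_{k=0}^{p-1}\frac{T_k(4,1)^2}{4^k}&\equiv\leg{-1}p+\frac{p^2}3\left(19E_{p-3}-5\leg3pB_{p-2}\Big(\frac13\Big)\right)\pmod{p^3},\label{c2}\\
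\sum_{k=0}^{p-1}\frac{T_k(4,1)^2}{36^k}&\equiv\leg{-1}p-\frac{p^2}9\left(23E_{p-3}-5\leg3pB_{p-2}\Big(\frac13\Big)\right)\pmod{p^3}.\label{c3}
\end{align}
\end{corollary}

Modulo $p^2$, the differential $V\omega$ can be written in terms of $F_p$. When $P$ is a torsion point the integrals $L_1^\omega(P)$ and $L_1^\eta(P)$ are algebraic, and we obtain elementary congruences. Part (ii) below comes from points of order $3$.

\begin{corollary}\label{cor2}
Let $\lambda\ne1$ and let $p$ be good. Put $A_0=F_p(\lambda)$ and $A_1=\leg{1-\lambda}pF_p\big(\frac\lambda{\lambda-1}\big)$.

{\rm(i)} If $A_0\not\equiv\leg dp\pmod p$, then
\[
\sum_{k=0}^{p-1}\frac{T_k(b,c)^2}{m^k}\equiv A_0+\frac{b\sqrt d}{m-d}\left(A_0\int_O^P\omega+\frac{1-\lambda}\lambda(A_1-A_0)\int_O^P\eta\right)\pmod{p^2}.
\]

{\rm(ii)} Let $c=1$ and $m=(b-1)(b^2-4)$. Then $\lambda=\frac{16(b-1)}{(b-2)^3(b+2)}$, the good primes are those not dividing $6b(b-1)(b-4)(b^2-4)$, and
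\[
\sum_{k=0}^{p-1}\frac{T_k(b,1)^2}{(b-1)^k(b^2-4)^k}\equiv A_0+\frac{b(b+2)(b-4)}{24(b-1)}(A_0-A_1)\pmod{p^2}.
\]
\end{corollary}

Like \cite{Sun2014} and \cite{CW}, we start from Sun's formula for $T_n(b,c)^2$. It leads to a double sum, which Chen and Wang also reached modulo $p^2$ and evaluated for $\lambda=1$. To evaluate it in general, we form a combination of Coleman integrals that does not depend, modulo $p^3$, on the choice of a lift of Frobenius. This forces the combination to be a Laurent polynomial modulo $p^3$, and we identify it by differentiation. For the projective line, the link between $p$-adic and finite polylogarithms is due to Besser \cite{Bes1}, and Mattarei and Tauraso \cite{MT} applied finite polylogarithms to binomial sums modulo $p^3$. Section 2 contains the proof of Theorem \ref{th1}, and Section 3 the other proofs. The proof of \eqref{conj1} is elementary and uses only Lemmas \ref{lem1} and \ref{lem2} from Section 2.

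\section{Proof of Theorem \ref{th1}}

We write $n=(p-1)/2$, $\varepsilon=\leg{-1}p$, $\chi=\leg dp$, $z=d/m$ and $\theta=t\,\dd/\dd t$. The first lemma is a case of Clausen's identity.

\begin{lemma}[Sun {\cite[Lemma 4.1]{Sun2014}}]\label{lem1}
For $k\in\N$ we have
\[
T_k(b,c)^2=\sum_{l=0}^k\binom{k+l}{2l}\binom{2l}l^2c^ld^{k-l}.
\]
\end{lemma}

For $\lambda\in\Z_p$, put $v=2-t-t^{-1}$ and
\[
f(t)=\sum_{l=0}^{p-1}\binom{2l}l\left(\frac{\lambda v}{16}\right)^l,\qquad
K(t)=\sum_{l=1}^{p-1}\binom{2l}l^2\left(\frac\lambda{16}\right)^l\sum_{j=1}^l\frac{v^j}{j^2\binom{2j}j}.
\]
We have $\binom{2l}l/\binom{2j}j\in\Z_p$ for $j\le l<p$. Thus $K$ is a Laurent polynomial over $\Z_p$ with exponents strictly between $-p$ and $p$. The identity $\theta^2v^j=j^2v^j-2j(2j-1)v^{j-1}$ makes the inner sum in $\theta^2K$ telescope, and so
\begin{equation}\label{K}
\theta^2K=f-F_p(\lambda),\qquad K(1/t)=K(t),\qquad K(1)=0.
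\end{equation}

\begin{lemma}\label{lem2}
Let $p$ be an odd prime with $p\nmid dm(m-d)$, and let $\lambda$ be as in \eqref{lambda}. Then
\[
(1-z)S_p(b,c,m)\equiv(1-z^p)F_p(\lambda)-z^p\big(p\,(\theta K)(z)-p^2K(z)\big)\pmod{p^3}.
\]
\end{lemma}

\begin{proof}
Put $w=(1-z)^2/z=-v(z)$ and $R_l=\sum_{k=0}^{p-1}\binom{k+l}{2l}z^k$. Since $c/d=\lambda w/16$, Lemma \ref{lem1} gives
\begin{equation}\label{SR}
S_p(b,c,m)=\sum_{l=0}^{p-1}\binom{2l}l^2\left(\frac\lambda{16}\right)^lw^lR_l.
\end{equation}
For $l\ge1$, multiply $\binom{k+1+l}{2l}-2\binom{k+l}{2l}+\binom{k-1+l}{2l}=\binom{k+l-1}{2l-2}$ by $z^k$ and sum over $0\le k<p$. We get
\begin{align*}
wR_l-R_{l-1}&=z^p\binom{p-1+l}{2l}-z^{p-1}\binom{p+l}{2l}\\
&=-\frac{pz^{p-1}}{(2l)!}\big(l(1+z)+p(1-z)\big)\prod_{0<k<l}(p^2-k^2).
\end{align*}
Hence
\[
w^lR_l=\frac{1-z^p}{1-z}+\frac{pz^p}{(1-z)^2}\sum_{j=1}^l\frac{(-w)^j}{j^2\binom{2j}j}\big(j(1+z)+p(1-z)\big)\prod_{0<k<j}\left(1-\frac{p^2}{k^2}\right).
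\]
When this is inserted in \eqref{SR}, the product may be replaced by $1$ modulo $p^3$. The lemma follows because $\theta v^j=-jv^j(1+t)/(1-t)$.
\end{proof}

From now until the end of the proof of Theorem \ref{th1}, $p>3$ and $\lambda\in\Z_p^\times$ satisfies $\lambda=1$ or $\lambda\not\equiv1\pmod p$.

We use the following standard facts (see \cite[\S2]{CdS}, \cite{Col89} and \cite{Bes2}). A \emph{wide open} $Y$ is obtained from $\CC$ by removing a closed disc from each of finitely many residue discs. The annuli that remain in these residue discs are its \emph{ends}.
\begin{itemize}
\item The Coleman functions on $Y$ form an algebra that contains the rigid analytic functions and is compatible with pull-back by rigid maps. The product of a Coleman function and a rigid differential has a Coleman primitive, unique up to a constant. A Coleman function is analytic on each residue disc in $Y$. On each end it is a polynomial, with analytic coefficients, in the logarithm of a parameter.
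\item $H^1_{\rm dR}(\CC/\C_p)$ is the subspace of $H^1_{\rm dR}(Y)$ formed by the classes with residue zero on every end. Each overconvergent lift of Frobenius acts on it as $\Fr$. For an elliptic curve, $\det\Fr=p$ and $\Fr\,\omega\in pH^1_{\rm dR}(\CC/\Z_p)$.
\end{itemize}

Let $O_0$ be the point of $\CC$ with $t=0$. The curve has the involutions
\[
\iota(t,y)=(t,-y),\qquad\sigma(t,y)=(1/t,y),\qquad\kappa(t,y)=(t^*,y^*)=\left(\frac{y-1}{y+1},\frac{1+t}{1-t}\right),
\]
and $\kappa\iota=\sigma\kappa$. We write $X^*=\kappa X$. This agrees with the notation $P^*$, and $O_0^*=Q$. Differentiating the equation of $\CC$ gives
\begin{equation}\label{diff}
\frac{\dd t}t=y\,\omega,\qquad\frac{\dd t^*}{t^*}=-y^*\omega,\qquad\dd y=\frac\lambda8\left(t-\frac1t\right)\omega=\frac{y^2-1}2\,\frac{\dd t^*}{t^*}.
\end{equation}
All three involutions send $\omega$ to $-\omega$. The first two send $\eta$ to $-\eta$. The third sends $\eta$ to $-\eta+\dd h$, where $h=-2/(yy^*)$, because \eqref{diff} gives $\dd h=(y^{-2}-(y^*)^{-2})\omega$.

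Let $\lambda\ne1$. Then $\eta$ is regular on the open set $y\ne0$ of the smooth model over $\Z_p$, and $\eta-\dd h$ is regular on the open set $y^*\ne0$. These sets cover the model, so $\eta$ defines an integral class. The form $\eta\int\omega$ has residue $4/(1-\lambda)$ at each of the two zeros of $y$, so the cup product of $\omega$ and $\eta$ is a unit. This justifies the identification of $H$ made in Section 1. As $V$ is the adjugate of $\Fr$, we have
\begin{equation}\label{VH}
VH=\Z_p\omega+pH.
\end{equation}
This also holds for $\lambda=1$. Write $V\omega=A\omega+B\eta$. Then $p\mid B$, and $B=0$ if $\lambda=1$.

For $\lambda=1$ we use the coordinates $\xi$ and $\zeta$ on $\CC$ given by
\begin{equation}\label{xi}
t=\xi^2,\qquad y=\frac{\xi+\xi^{-1}}2,\qquad\zeta=\frac{1+i\xi}{1-i\xi},\qquad\omega=\frac{4\,\dd\xi}{1+\xi^2}=\frac2i\,\frac{\dd\zeta}\zeta.
\end{equation}
Here $\iota,\sigma,\kappa$ send $\xi$ to $-\xi,\ 1/\xi,\ (1-\xi)/(1+\xi)$, and $\zeta$ to $1/\zeta,\ -1/\zeta,\ i/\zeta$.

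\begin{lemma}\label{lem3}
For $\alpha=a_1\omega+a_2\eta\in H$ we have
\[
L_1^\alpha\circ\iota=L_1^\alpha\circ\sigma=-L_1^\alpha,\quad L_1^\alpha\circ\kappa=-L_1^\alpha+a_2h,\quad L_2^\alpha\circ\iota=-L_2^\alpha,\quad L_2^\alpha\circ\sigma=L_2^\alpha.
\]
\end{lemma}

\begin{proof}
The identities for $L_1^\alpha$ hold up to constants. For $\iota$, evaluate at the fixed point $O$. Then $L_1^\alpha$ also vanishes at the fixed point $O_0=\sigma O$ of $\iota$, which gives the identity for $\sigma$. Since $\sigma Q=Q$, we get $L_1^\alpha(Q)=0$. For $\kappa$, evaluate at $Q$, where $h=0$. The identities for $L_2^\alpha$ now hold up to constants, and we evaluate at $O$ and $Q$ respectively.
\end{proof}

Put $N^\alpha=L_1^\alpha\log t-L_2^\alpha$, so that $\dd N^\alpha=(\log t)\alpha$. We record the local behaviour of these functions. For $\lambda\ne1$, the function $L_1^\alpha$ is analytic on every residue disc, apart from simple poles at the zeros of $y$ when $a_2\ne0$. It vanishes at $O$ and $O_0$, and $\dd t/t=y\omega$, so $L_2^\alpha$ is analytic on every residue disc. For $\lambda=1$, both functions are analytic on every residue disc other than the two discs $|y|<1$. On these two discs $N^\alpha$ is analytic, since $\log t$ vanishes at the poles of $\omega$.

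Consider the affinoids
\[
W=\{|t|=|y|=1\},\qquad U=\{|t|=|y|=|t^2-1|=1\}.
\]
For a pair of points $(X,X')$, a dash denotes evaluation at $X'$. We call $(X,X')$ a \emph{Frobenius pair} if $X\in W$ and $(t',y')\equiv(t^p,y^p)\pmod p$. Define
\[
\Psi_1^\alpha=pL_1^\alpha(X)-L_1^{V\alpha}(X'),\qquad
\Psi_2^\alpha=p^2L_2^\alpha(X)-L_2^{V\alpha}(X')+p\,\ell\,L_1^\alpha(X),
\]
where $\ell=\log(t'/t^p)$. Directly from the definitions,
\begin{gather}
\dd\Psi_1^\alpha=p\alpha-(V\alpha)',\qquad\dd\Psi_2^\alpha=\Psi_1^\alpha\,\frac{\dd t'}{t'}+p\,\ell\,\alpha,\label{dPsi}\\
\Psi_2^\alpha=N^{V\alpha}(X')-p^2N^\alpha(X)+\Psi_1^\alpha\log t'.\label{PsiN}
\end{gather}

Define the derivation $\partial$ by $\dd G=(\partial G)\omega$. On functions of a pair it will act on $X'$. By \eqref{diff}, it preserves the rings $\Z_p[t^{\pm1},y^{\pm1}]$ and $\Z_p[t^{\pm1},y^{\pm1},y^*]$. If $(X,X')$ and $(X,X'')$ are Frobenius pairs and $G$ is analytic on the residue disc of $X'$, then $G(X'')=\sum_{j\ge0}\partial^jG(X')\tau^j/j!$, where $\tau=\int_{X'}^{X''}\omega\equiv0\pmod p$. Since $p>3$, for $k\le3$ we conclude:
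\begin{equation}\label{taylor}
\text{if $p^{\max(k-j,0)}$ divides $\partial^jG(X')$ for all $j\ge1$, then $G(X'')\equiv G(X')\pmod{p^k}$.}
\end{equation}

We shall take $X'=\phi_\nu X$, where $\phi_\nu$ is one of the following overconvergent lifts of Frobenius on an affinoid $U_\nu$:
\begin{align*}
U_1&=\{|t-1|\ge1,\ |y|\ge1\},&\phi_1(t,y)&=\Big(t^p,\ y^p\sqrt{\Delta(t^p)/\Delta(t)^p}\Big);\\
U_2&=\kappa U_1=\{|t|=|t+1|=1\},&\phi_2&=\kappa\phi_1\kappa;\\
U_3&=\{|t|=1\}\quad(\text{only for }\lambda=1),&\phi_3(\zeta)&=\zeta^{\varepsilon p}.
\end{align*}
The square root is the one congruent to $1$. The $U_\nu$ contain $U$ and cover $\CC$. Each $\phi_\nu$ commutes with $\iota$ and $\sigma$, and $\phi_3$ commutes with $\kappa$ because $\varepsilon p\equiv1\pmod4$. The map $\phi_1$ is defined on all of $\{|y|\ge1\}$ and fixes $O_0$ and $Q$. If an affinoid is the complement of finitely many residue discs and contains $U$, then an analytic function on it has the same supremum norm as its restriction to $U$. So congruences between such functions need only be checked on $U$.

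\begin{lemma}\label{lem4}
Let $\alpha\in H$ and $k\in\{1,2\}$.

{\rm(i)} The function $\Psi_k^\alpha(X,\phi_1X)$ is analytic on $\{|y|\ge1\}$. For each $\nu$ and $X'=\phi_\nu X$, the function $\Psi_2^\omega$ is analytic on $U_\nu$, and $y'\Psi_1^\omega$ is analytic on $U_\nu\cap\{|t|=1\}$.

{\rm(ii)} For every Frobenius pair, $\Psi_k^\alpha(X,X')\equiv0\pmod{p^k}$.
\end{lemma}

\begin{proof}
(i) Let $X'=\phi_\nu X$, and let $Y$ be a small wide open neighbourhood of $U$, stable under $\sigma$. Then $\ell$ is analytic on $Y$, and the $\Psi_k^\alpha$ are Coleman functions. The form $p\alpha-(V\alpha)'$ is exact on $Y$. For $\lambda\ne1$ this is the relation $\Fr\,V=p$, and for $\lambda=1$ it holds because $\zeta'/\zeta^{\varepsilon p}\equiv1\pmod p$ on $U$. Hence $\Psi_1^\alpha$ is analytic on $Y$.

By \eqref{dPsi}, $\dd\Psi_2^\alpha$ is therefore a rigid differential on $Y$. The function $\Psi_2^\alpha$ is analytic on every end. This follows from its definition, except on the ends near $y=0$ when $\lambda=1$, where it follows from \eqref{PsiN}. So $\dd\Psi_2^\alpha$ has no residues, and its class lies in $H^1_{\rm dR}(\CC/\C_p)$. By Lemma \ref{lem3} this class is fixed by $\sigma$, whereas $\sigma$ acts on that space as $-1$. Thus the class is zero and $\Psi_2^\alpha$ is analytic on $Y$.

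The local behaviour of $L_1^\alpha$ and $L_2^\alpha$ shows that both functions stay analytic on the other residue discs of $U_\nu$ (of $\{|y|\ge1\}$, if $\nu=1$), except possibly on the discs $|y|<1$. These discs occur in two cases. If $\nu=3$, then $\Psi_1^\alpha=0$ by \eqref{xi}, and $\Psi_2^\alpha$ is analytic by \eqref{PsiN}. If $\nu=2$ and $\lambda\ne1$, let $a_2$ and $b_2$ be the coefficients of $\eta$ in $\alpha$ and $V\alpha$. Since $L_1^\eta-h=-L_1^\eta\circ\kappa$ has no pole in $U_2$, the functions
\begin{equation}\label{corrected}
\Psi_1^\alpha-pa_2h+b_2h'\qquad\text{and}\qquad\Psi_2^\alpha-pa_2h\ell
\end{equation}
are analytic on $U_2$. For $\alpha=\omega$ we have $a_2=0$, and $yh=-2/y^*$ is analytic on $U_2$. This proves (i).

(ii) We treat $k=1$ first and then $k=2$. By \eqref{dPsi},
\[
\partial\Psi_1^\alpha\in\Z_p[1/y'],\qquad\partial\Psi_2^\alpha=y'\Psi_1^\alpha.
\]
So \eqref{taylor} shows that, on Frobenius pairs, $\Psi_k^\alpha$ modulo $p^k$ does not depend on $X'$. (For $k=2$ this uses the assertion for $k=1$.) Let $G_\nu=\Psi_k^\alpha(X,\phi_\nu X)$, corrected as in \eqref{corrected} if $\nu=2$ and $\lambda\ne1$. The correction is divisible by $p^k$ on $U$, since $p\mid b_2$ by \eqref{VH} and $p\mid\ell$. Thus $G_\nu$ is analytic on $U_\nu$, and the $G_\nu$ are congruent modulo $p^k$ on $U$.

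Suppose that the norm of $G_1$ exceeds $|p|^k$. Divide the $G_\nu$ by a constant of this norm and reduce modulo the maximal ideal. The reductions glue to a nonzero regular function on the projective curve over $\overline{\mathbb F}_p$, that is, to a nonzero constant. This is impossible, because $G_1\circ\iota=-G_1$. Hence $p^k\mid G_1$ on $U$, and so on $W$. This proves (ii).
\end{proof}

\begin{lemma}\label{lem5}
Let $p$ be good for $b,c,m$. Then $N^\omega(X)\equiv0\pmod{p^2}$ for $X\in\{P,P^*,Q\}$.
\end{lemma}

\begin{proof}
At these points $t$ is a unit in an unramified extension of $\Q_p$, so $p\mid\log t$. Suppose first that $X\in W$. Then $(X,X')$ is a Frobenius pair for some $X'\in\{X,\iota X,\sigma X\}$. By Lemma \ref{lem3}, $N^\alpha(X')=\pm N^\alpha(X)$ with a sign independent of $\alpha$. Now \eqref{PsiN} and Lemma \ref{lem4} give $p^2\mid N^\beta(X)$ for all $\beta$ in
\[
(V\mp p^2)H=V(1\mp p^2V^{-1})H=VH.
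\]
By \eqref{VH} we may take $\beta=\omega$.

The only other possibility is $X=P^*$ with $p\mid m+d$. Then $\lambda\ne1$, since $\lambda=1$ means $(m+d)^2=4mb^2$. Let $X_0$ be the zero of $y$ that is congruent to $X$ modulo $p$. It is fixed by $\iota$, so $N^\omega(X_0)=0$. Also $\partial N^\omega=\log t$ is divisible by $p$ at $X_0$, and the higher derivatives lie in $\Z_p[t^{\pm1},y]$. Taylor's formula at $X_0$ gives the result, as in \eqref{taylor}.
\end{proof}

The next lemma is a form of Sun's evaluation of $\sum_{l<p}\binom{2l}lx^l$ modulo $p^2$ in \cite{Sun2010}. We include a short proof.

\begin{lemma}\label{lem6}
On $U$ we have $yf\equiv\dfrac{1+(t^*)^p}{1-(t^*)^p}\pmod{p^2}$.
\end{lemma}

\begin{proof}
Put $r=t^*$. Then $y=(1+r)/(1-r)$ and $\lambda v/16=-r/(1-r)^2$. So $g(r)=(1-r)^{2p}yf$ is a polynomial with $r^{2p}g(1/r)=-g(r)$. The untruncated series for $f$ sums to $1/y$, so $g\equiv(1-r)^{2p}\pmod{r^p}$. These two properties determine $g$, and they also do so modulo $p^2$. Write $(1-r)^p=1-r^p+p\,e(r)$, where $r^pe(1/r)=-e(r)$. Then
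\[
(1-r)^{2p}\equiv(1-r^p)(1-r^p+2pe)\pmod{p^2}.
\]
Hence $(1+r^p)(1-r^p+2pe)$ has both properties modulo $p^2$, and is congruent to $g$. Dividing by $(1-r)^{2p}$ proves the lemma.
\end{proof}

Write $\Psi_k=\Psi_k^\omega$. For a function $G$ of a pair, put $G^*(X,X')=G(X^*,(X')^*)$. Define
\[
\Phi=y'\Psi_1+\frac{y'^2-1}2\,\Psi_2^*,\qquad\Theta=t'\,(A+\Phi-y'\Psi_2),\qquad R=\Psi_2(Q,Q).
\]
By Lemma \ref{lem4}, $p^2\mid R$. The following lemma is the main step.

\begin{lemma}\label{lem7}
We have $A\equiv F_p(\lambda)\pmod{p^2}$. For every Frobenius pair with $|t-1|=1$ we have $p^2\mid\Psi_2^*$ and
\begin{equation}\label{key}
\Theta\equiv t^p\left(A+p\,\theta K-p^2K-R-\frac{\lambda R}8\,(t^p-t^{-p})\right)\pmod{p^3}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: $\Theta$ modulo $p^3$ does not depend on $X'$.} Lemma \ref{lem3} gives $\Psi_1^*=-\Psi_1-Bh'$. By \eqref{diff} and \eqref{dPsi},
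\begin{equation}\label{dstar}
\dd\Psi_2^*=\left((y^*)'\,\Psi_1-\frac{2B}{y'}\right)\omega'-p\,\ell^*\omega.
\end{equation}
In $\dd\Phi$ the terms containing $\Psi_1$ cancel, and so do those containing $B$. What remains is
\begin{equation}\label{dPhi}
\dd\Phi=p\left(y'-\frac{y'^2-1}2\,\ell^*\right)\omega-A\,\frac{\dd t'}{t'}+\Psi_2^*\,y'\,\dd y'.
\end{equation}
Keeping $X$ fixed, we deduce that
\begin{equation}\label{dTheta}
\partial\Theta=\Psi_2^*\;\partial\left(\frac{t'(y'^2-1)}2\right)-\Psi_2\;\partial(t'y').
\end{equation}
The involution $\kappa$ permutes the pairs $(U_\nu,\phi_\nu)$ and preserves $U$. So by Lemma \ref{lem4}, $\Psi_2^*(X,\phi_\nu X)$ is analytic on $U_\nu$ and divisible by $p^2$.

Let $X\in W\cap U_1$. At $X'=\phi_1X$, the functions $\Psi_2$ and $\Psi_2^*$ are divisible by $p^2$. By \eqref{dPsi} and \eqref{dstar}, their first derivatives in $X'$ are divisible by $p$ and their higher derivatives are integral. By \eqref{dTheta}, we may apply \eqref{taylor} to $\Theta$ with $k=3$, which proves the claim. Applying \eqref{taylor} to $\Psi_2^*$ with $k=2$ gives $p^2\mid\Psi_2^*$ for all the pairs in question.

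\emph{Step 2: $\Theta$ is a Laurent polynomial modulo $p^3$.} By Lemma \ref{lem4}, the function $\Theta(X,\phi_\nu X)$ is analytic and integral on $U_\nu\cap\{|t|=1\}$. By Step 1, these functions glue modulo $p^3$ to a regular function on the affine curve $t\ne0,\infty$. By Lemma \ref{lem3} it is invariant under $\iota$, so it is a Laurent polynomial in $t$.

From now on let $X'=\phi_1X$, so that $t'=t^p$. Under $\sigma$, the function $\Phi$ is odd and $y'\Psi_2$ is even. Hence each of them is congruent modulo $p^3$ to a Laurent polynomial. The functions $t^p\Phi$ and $t^py'\Psi_2$ are analytic and integral on $U_1\cap\{|t|\le1\}$. At $O_0$ we have $t'y'=0$, $t'(y'^2-1)/2=\lambda/8$ and $\Psi_2^*=R$, so their values there are $\lambda R/8$ and $0$. Therefore
\begin{equation}\label{Laurent}
\Phi\equiv G_1-\frac{\lambda R}8\,(t^p-t^{-p}),\qquad y'\Psi_2\equiv G_2\pmod{p^3},
\end{equation}
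where $G_1,G_2$ are integral Laurent polynomials with exponents strictly between $-p$ and $p$, and $G_1$ has no constant term.

\emph{Step 3: identification of $G_1$ and $G_2$.} By \eqref{diff}, the derivative of $y=(1+t^*)/(1-t^*)$ with respect to $\log t^*$ is $(y^2-1)/2$. Since $(t^*)^p=(t^*)'\exp(-\ell^*)$ and $p\mid\ell^*$, Lemma \ref{lem6} gives
\[
y'-\frac{y'^2-1}2\,\ell^*\equiv\frac{1+(t^*)^p}{1-(t^*)^p}\equiv yf\pmod{p^2}
\]
on $U$. Also $p\mid\theta y'$. So \eqref{dPhi} and \eqref{K} yield
\[
\theta G_1\equiv\theta\Phi\equiv p(f-A)=p\,\theta^2K+p(F_p(\lambda)-A)\pmod{p^3}.
\]
The constant terms give $A\equiv F_p(\lambda)\pmod{p^2}$. The other exponents are prime to $p$, and hence $G_1\equiv p\,\theta K\pmod{p^3}$. Next, by \eqref{dPsi},
\[
\theta G_2\equiv\Psi_2\,\theta y'+p\,y'\Psi_1\equiv p\,\Phi\equiv p^2\theta K\pmod{p^3}.
\]
So $G_2-p^2K$ is constant modulo $p^3$. The second congruence in \eqref{Laurent} holds on all of $W$, and evaluation at $Q$ shows that the constant is $R$. Substituting into \eqref{Laurent} and using Step 1, we obtain \eqref{key}.
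\end{proof}

We can now prove the main theorem.

\medskip
\noindent{\it Proof of Theorem \ref{th1}}. Put $x=b/\sqrt d$ and $P'=(z,\chi x)$. Then $(P,P')$ is a Frobenius pair with $|t-1|=1$. If $\chi=1$, then $P'=P$. If $\chi=-1$, then $P'=\iota P$ and $(P')^*=\sigma P^*$. So Lemma \ref{lem3} gives
\begin{align*}
\Psi_1(P,P')&=-\chi\Lambda_1(P),\\
\Psi_2(P,P')&=-\chi\Lambda_2(P)+p(1-p)N^\omega(P),\\
\Psi_2^*(P,P')&=-\Lambda_2(P^*)+p(\chi-p)N^\omega(P^*),\\
R&=-\Lambda_2(Q)+p(\chi-p)N^\omega(Q).
\end{align*}
By Lemma \ref{lem5}, the terms containing $N^\omega$ vanish modulo $p^3$. The last sentence of the theorem thus follows from Lemmas \ref{lem4} and \ref{lem7}. Since $x^2-1=4c/d$, we also get
\[
\Theta(P,P')\equiv z\left(A-x\Lambda_1(P)+x\Lambda_2(P)-\frac{2c}d\Lambda_2(P^*)\right)\pmod{p^3}.
\]
On the other hand, Lemmas \ref{lem2} and \ref{lem7} give, modulo $p^3$,
\[
(1-z)S_p(b,c,m)\equiv F_p(\lambda)-z^p(F_p(\lambda)-A)-z^pR\left(1+\frac\lambda8(z^p-z^{-p})\right)-\Theta(P,P').
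\]
Here $z^p$ may be replaced by $z$, because $p^2$ divides both $F_p(\lambda)-A$ and $R$. Hence $S_p(b,c,m)-F_p(\lambda)$ is congruent modulo $p^3$ to
\[
\frac z{1-z}\left(x\Lambda_1(P)-x\Lambda_2(P)+\frac{2c}d\Lambda_2(P^*)+\Big(1+\frac\lambda8(z-z^{-1})\Big)\Lambda_2(Q)\right).
\]
Inserting the values of $x$, $z$ and $\lambda$ gives \eqref{main}.\qed

\begin{Rem}\label{bad}
Suppose that $p>3$ and $p\nmid m$, but $p$ is not good. There are three cases.

(a) $p\mid bcd$. For each index, at most three terms survive modulo $p^3$ in \eqref{def} if $p\mid bc$, and in Lemma \ref{lem1} if $p\mid d$. So $S_p(b,c,m)$ reduces at once to single hypergeometric sums.

(b) $p\mid m-d$. By \cite[Theorem 1.8(ii)]{Sun2014}, $p^2$ divides $\sum_{k<p}(2k+1)T_k(b,c)^2/d^k$. Lemma \ref{lem1} and the identity $\sum_{k<p}(2k+1)^2\binom{k+l}{2l}=(4p^2-1)\frac{p-l}{2l+3}\binom{p+l}{2l}$ of \cite[Lemma 3.3]{Sun2014} give
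\[
\sum_{k=0}^{p-1}(2k+1)^2\frac{T_k(b,c)^2}{d^k}\equiv-\binom{p-3}{n-1}\left(-\frac cd\right)^{n-1}\equiv\frac18\left(\frac cd\right)^{n-1}\pmod p.
\]
Expanding $z^{k+1/2}$ in powers of $\log z$, we obtain
\[
S_p(b,c,m)\equiv\sqrt{\frac md}\left(S_p(b,c,d)+\frac{(m-d)^2}{64d^2}\left(\frac cd\right)^{n-1}\right)\pmod{p^3},
\]
where $\sqrt{m/d}\equiv1\pmod p$. Now \eqref{sunres} applies.

(c) $p\nmid bcd(m-d)$ and $\lambda\equiv1\pmod p$. The triple $(2(m+d),(m-d)^2,16m^2)$ has the same $z$ and has $\lambda=1$. The prime $p$ is good for it, since $(m+d)^2\equiv4mb^2\pmod p$. As a polynomial in $\lambda$ we have $f\equiv\Delta^n\pmod p$, and its derivative at $\lambda=1$ is congruent to $-\varepsilon\sum_{|j|\le n}(j^2+\frac14)(-t)^j$. So Lemma \ref{lem2} and \eqref{K} give
\begin{align*}
S_p(b,c,m)\equiv{}&S_p\big(2(m+d),(m-d)^2,16m^2\big)+\frac{1-z^p}{1-z}\big(F_p(\lambda)-F_p(1)\big)\\
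&+\frac{\varepsilon p(\lambda-1)z}{1-z}\sum_{0<|j|\le n}\left(j+\frac1{4j}\right)(-z)^j\pmod{p^3},
\end{align*}
and Theorem \ref{th1} applies to the first term.
\end{Rem}

\section{Proofs of Theorem \ref{th2} and Corollaries \ref{cor1} and \ref{cor2}}

We need two more lemmas. For a polynomial $g(x)$ of degree at most $n$, put
\[
\widetilde g(x)=(1-x)^ng\left(\frac x{x-1}\right).
\]

\begin{lemma}\label{lem8}
Let $p=2n+1$ be an odd prime, and put
\[
I(x)=\sum_{l=1}^n\binom nl^2x^l\sum_{j=1}^l\frac{4^j}{j^2\binom{2j}j},\qquad J(x)=\sum_{l=1}^n\binom nl^2H_l^{(2)}x^l.
\]
Then $I=J-\widetilde J$ in $\mathbb F_p[x]$.
\end{lemma}

\begin{proof}
Let $\vartheta=x\,\dd/\dd x$. The operator $D=\vartheta^2-x(\vartheta-n)^2$ acts on the polynomials over $\mathbb F_p$ of degree at most $n$, and
\[
D\sum_{l=0}^n\binom nl^2a_lx^l=\sum_{l=1}^nl^2\binom nl^2(a_l-a_{l-1})x^l.
\]
So its kernel is spanned by $M=\sum_{l=0}^n\binom nl^2x^l$. Since $\binom{2l}l\equiv(-4)^l\binom nl\pmod p$, we also have
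\[
DI=(1-x)^n-1,\qquad DJ=M-1.
\]
We claim that $D\widetilde g=\widetilde{Dg}$. For $g=x^l$ we have $\widetilde g=(-x)^l(1-x)^{n-l}$, and
\[
D\widetilde g=\left(l^2-(n-l)(n+l+1)\frac x{1-x}\right)\widetilde g,\qquad
\widetilde{Dg}=\left(l^2+(n-l)^2\frac x{1-x}\right)\widetilde g.
\]
These agree because $2n+1=p$. Hence $\widetilde M$ lies in the kernel, and comparing constant terms gives $\widetilde M=M$. Therefore $D\widetilde J=M-(1-x)^n$. Thus $I-J+\widetilde J$ lies in the kernel. It has no constant term, so it is zero.
\end{proof}

\begin{lemma}\label{lem9}
Let $p>3$ be a prime and $\rho=(-1+i\sqrt3)/2$. Put $\gamma_4=\Li_2(i)/i$ and $\gamma_3=2\Li_2(\rho)/(i\sqrt3)$. Then
\begin{equation}\label{values}
\Ti_1(\sqrt3)=0,\quad\Ti_2(1)=\gamma_4,\quad\Ti_2(\sqrt3)=\frac{5\sqrt3}8\gamma_3,\quad\Ti_2(2-\sqrt3)=\frac23\gamma_4,
\end{equation}
and
\begin{equation}\label{gamma}
\gamma_4\equiv-\leg{-1}p\frac{p^2}2E_{p-3},\qquad\gamma_3\equiv-\leg p3\frac{p^2}9B_{p-2}\Big(\frac13\Big)\pmod{p^3}.
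\end{equation}
\end{lemma}

\begin{proof}
The values \eqref{values} are $p$-adic versions of classical ones. We use Coleman's relations \cite[\S6]{Col82}
\[
\Li_2(x)+\Li_2(1/x)=-\tfrac12\log^2x,\qquad\sum_{u^r=1}\Li_2(ux)=\frac1r\Li_2(x^r).
\]
The first gives $\Ti_2(1)=\gamma_4$. With $\zeta=(1+i\xi)/(1-i\xi)$ we have
\[
\Ti_2(\xi)=\Ti_1(\xi)\log\xi+\frac{\Li_2(\zeta)-\Li_2(-\zeta)}{2i},
\]
since the two sides have the same differential and agree at $\xi=1$. If $\zeta$ is a root of unity, then $\Ti_1(\xi)=0$. For $\xi=\sqrt3$ we have $\zeta=\rho$, and the relation with $r=2$ gives $\Li_2(-\rho)=-\frac32\Li_2(\rho)$. For $\xi=2-\sqrt3$, the number $\zeta$ is a primitive twelfth root of unity with $\zeta^3=i$. The relation with $r=3$ then reads $\Li_2(\zeta)-\Li_2(-\zeta)-\Li_2(i)=\frac13\Li_2(i)$. This proves \eqref{values}.

For $q\in\{3,4\}$ let $\psi$ be the nontrivial character modulo $q$, and let $\varpi$ be the Teichm\"uller character. Coleman's formula \cite[\S7]{Col82} and Kummer's congruence give
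\[
\left(1-\frac{\psi(p)}{p^2}\right)\gamma_q=L_p(2,\psi\varpi^{-1})\equiv L(3-p,\psi)\pmod p,
\]
where $L_p$ and $L$ are the $p$-adic and complex Dirichlet $L$-functions. The last value is $E_{p-3}/2$ for $q=4$. For $q=3$ it is $-2\cdot3^{p-3}B_{p-2}(1/3)/(p-2)\equiv B_{p-2}(1/3)/9$. This proves \eqref{gamma}.
\end{proof}

\noindent{\it Proof of Theorem \ref{th2}}. (i) For $m=-d$ we have $z=-1$, $\lambda=-4c/d$ and $1-\lambda=b^2/d$. The symmetry in \eqref{K} gives $(\theta K)(-1)=0$, so by Lemma \ref{lem2}
\[
S_p(b,c,-d)\equiv F_p(\lambda)-\frac{p^2}2K(-1)\pmod{p^3}.
\]
The terms of $K(-1)$ with $l>n$ are divisible by $p$. Hence, by Lemma \ref{lem8},
\[
K(-1)\equiv I(\lambda)\equiv\sum_{l=1}^n\frac{\binom{2l}l^2}{16^l}H_l^{(2)}\left(\lambda^l-(-\lambda)^l\left(\frac{b^2}d\right)^{n-l}\right)\pmod p.
\]
Since $d^n\equiv\chi\pmod p$, this gives \eqref{th2i}.

(ii) Here $\lambda=1$ and $(m+d)^2=4mb^2$, so $p$ is good. In the coordinate \eqref{xi} we have $L_1^\omega=4\Ti_1$ and $L_2^\omega=8\Ti_2$, as these functions have the same differentials and vanish at $O_0$. Thus
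\[
\Lambda_1=4(\varepsilon-p\chi)\Ti_1,\qquad\Lambda_2=8(\varepsilon-p\chi)\Ti_2.
\]
Let $\xi$ be as in the statement, and choose $\sqrt d$ so that $b\sqrt d=(m+d)\xi/2$. Then $P$, $P^*$ and $Q$ have the coordinates $\xi$, $(1-\xi)/(1+\xi)$ and $1$. By Lemma \ref{lem9}, $\Lambda_2(Q)\equiv-4p^2E_{p-3}\pmod{p^3}$. By Sun \cite[(1.7) and (1.9)]{Sun2011},
\[
F_p(1)\equiv\varepsilon-p^2E_{p-3}\pmod{p^3}.
\]
Substituting these values and $16c=(m-d)^2/m$ into \eqref{main}, we obtain \eqref{th2ii}.\qed

\medskip
\noindent{\it Proof of Corollary \ref{cor1}}. Taking $b=c=2$ and $d=-4$ in \eqref{th2i} gives \eqref{c1}. The last term of \eqref{c1} is divisible by $p^2$, and it vanishes when $p\equiv1\pmod4$. This proves \eqref{conj1}.

Now let $p>3$, $b=4$, $c=1$ and $d=12$. Apply \eqref{th2ii} with $(m,\xi)=(4,\sqrt3)$ and $(36,1/\sqrt3)$. Then $(1-\xi)/(1+\xi)$ equals $\sqrt3-2$ and $2-\sqrt3$ respectively. By Lemma \ref{lem3}, $\Ti_1(1/\xi)=-\Ti_1(\xi)$ and $\Ti_2(1/\xi)=\Ti_2(\xi)=-\Ti_2(-\xi)$. So Lemma \ref{lem9} gives, modulo $p^3$,
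\begin{align*}
S_p(4,1,4)&\equiv\varepsilon+7p^2E_{p-3}+\varepsilon\left(15\gamma_3+\tfrac43\gamma_4\right),\\
S_p(4,1,36)&\equiv\varepsilon-\tfrac73p^2E_{p-3}+\varepsilon\left(-5\gamma_3+\tfrac49\gamma_4\right).
\end{align*}
By \eqref{gamma} and $\varepsilon\leg p3=\leg3p$, these are \eqref{c2} and \eqref{c3}.\qed

\medskip
\noindent{\it Proof of Corollary \ref{cor2}}. Theorem \ref{th1} gives
\begin{equation}\label{modp2}
S_p(b,c,m)\equiv A_0+\frac{b\sqrt d}{m-d}\big((A-p\chi)L_1^\omega(P)+B\,L_1^\eta(P)\big)\pmod{p^2}.
\end{equation}
We first compute $A$ and $B$ modulo $p^2$. Put $\mu=\lambda/(\lambda-1)$, and use the subscript $\mu$ for the objects attached to this parameter. The map $(t,y)\mapsto(-t,y/\sqrt{1-\lambda})$ shows that $\CC_\mu$ is the quadratic twist of $\CC$ by $1-\lambda$. Up to the common factor $\sqrt{1-\lambda}$, it pulls $\omega_\mu$ and $\eta_\mu$ back to $\omega$ and $(1-\lambda)\eta-\lambda\omega$. Hence
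\[
V\omega=\leg{1-\lambda}p\Big(A_\mu\omega+B_\mu\big((1-\lambda)\eta-\lambda\omega\big)\Big),
\]
and so $\leg{1-\lambda}pA_\mu=A+\lambda B/(1-\lambda)$. Lemma \ref{lem7}, applied to $\lambda$ and to $\mu$, now gives
\begin{equation}\label{AB}
A\equiv A_0,\qquad B\equiv\frac{1-\lambda}\lambda(A_1-A_0)\pmod{p^2}.
\end{equation}

(i) By \eqref{VH}, $\operatorname{tr}V\equiv A\pmod p$. So under the hypothesis, $\det(V-p\chi)=p(1+p-\chi\operatorname{tr}V)$ is $p$ times a unit, and therefore $(V-p\chi)H=\Z_p\omega+pH$. Lemma \ref{lem4}(ii) for the pair $(P,P')$ shows that $p\mid L_1^\beta(P)$ for every $\beta$ in this module. Thus $p\mid L_1^\omega(P)$ and $L_1^\eta(P)$ is integral, and we may substitute \eqref{AB} into \eqref{modp2}.

(ii) The value of $\lambda$ follows from $m-d=(b-2)d$. It gives $(1-\lambda)/\lambda=b^3(b-4)/(16(b-1))$, and with it the description of the good primes. The duplication formula on $\CC$ is $t(2X)=\lambda(t^2-1)^2/(16t^2y^2)$. Since $m+d=bd$,
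\[
t(2P)=\frac{(m+d)^2}{b^2md}=\frac dm=t(P).
\]
Thus $2P=-P=\iota P$, and $L_1^\omega(P)=0$.

Over $\C$, \eqref{diff} shows that $-1/y=\operatorname{sn}(u/2)$, where $u=\int_O\omega$ and the square of the modulus is $1-\lambda$. The addition theorem for integrals of the second kind \cite[\S22.732]{WW} gives $\int_0^{2s}\operatorname{sn}^2=2\int_0^s\operatorname{sn}^2+\operatorname{sn}^2(s)\operatorname{sn}(2s)$. Its differential is an algebraic identity on $\CC$, and integrating this $p$-adically from $O$ yields
\[
L_1^\eta(2X)=2L_1^\eta(X)-\frac2{y(X)^2\,y(2X)}.
\]
At $X=P$ we find $L_1^\eta(P)=-2/(3y(P)^3)$. Consequently
\[
\frac{b\sqrt d}{m-d}\,L_1^\eta(P)=-\frac{2(b+2)}{3b^2},
\]
and the assertion follows from \eqref{modp2} and \eqref{AB}.\qed

\begin{thebibliography}{99}

\bibitem{Bes1} A. Besser, Finite and $p$-adic polylogarithms, Compositio Math. 130 (2002), 215--223.

\bibitem{Bes2} A. Besser, Coleman integration using the Tannakian formalism, Math. Ann. 322 (2002), 19--48.

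\bibitem{CW} J.-Y. Chen and C. Wang, Congruences concerning generalized central trinomial coefficients, Proc. Amer. Math. Soc. 150 (2022), 3725--3738; arXiv:2012.04523.

\bibitem{Col82} R. F. Coleman, Dilogarithms, regulators and $p$-adic $L$-functions, Invent. Math. 69 (1982), 171--208.

\bibitem{Col89} R. F. Coleman, Reciprocity laws on curves, Compositio Math. 72 (1989), 205--235.

\bibitem{CdS} R. F. Coleman and E. de Shalit, $p$-adic regulators on curves and special values of $p$-adic $L$-functions, Invent. Math. 93 (1988), 239--266.

\bibitem{CS} L.-L. Cui and Z.-H. Sun, Curious identities involving Legendre polynomials and Ap\'ery-like numbers, preprint, arXiv:2607.12330.

\bibitem{MT} S. Mattarei and R. Tauraso, Congruences for central binomial sums and finite polylogarithms, J. Number Theory 133 (2013), 131--157.

\bibitem{OB} Y. Otmani and H. Belbachir, Some congruences involving fourth powers of generalized central trinomial coefficients, preprint, arXiv:2512.24148.

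\bibitem{Sun2010} Z.-W. Sun, Binomial coefficients, Catalan numbers and Lucas quotients, Sci. China Math. 53 (2010), 2473--2488.

\bibitem{Sun2011} Z.-W. Sun, Super congruences and Euler numbers, Sci. China Math. 54 (2011), 2509--2535.

\bibitem{Sun2014} Z.-W. Sun, Congruences involving generalized central trinomial coefficients, Sci. China Math. 57 (2014), 1375--1400.

\bibitem{WC} C. Wang and X.-H. Cui, Congruences concerning generalized central trinomial coefficients via the constant term method, preprint, arXiv:2607.08300.

\bibitem{WW} E. T. Whittaker and G. N. Watson, A Course of Modern Analysis, 4th ed., Cambridge Univ. Press, Cambridge, 1927.

\end{thebibliography}

\end{document}
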